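\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem*{lem}{Lemma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[]{Wasserstein Distance, Eigenfunctions\\ and Partitions of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Steinerberger's bound on the cost of transporting the positive part of a Laplacian eigenfunction, or of a high-frequency function, to its negative part. If $-\Delta\phi=\lambda\phi$ and $(u_y)$ is a slowly varying partition of unity, then $(u_y+\lambda^{-1}\Delta u_y)$ is a nonnegative partition of unity that cuts $\phi$ into pieces of mean value 0. This gives the sharp estimate
$$W_p(\phi_+,\phi_-)\lesssim\lambda^{-1/2}\|\phi\|_{L^1}^{1/p}$$
from the chain rule and Green's identity. The same construction handles high-frequency functions, again without estimates for the heat kernel or any other kernel. We also give short proofs of two of Steinerberger's inequalities for Fourier series.
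\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Laplacian eigenfunctions.}
An eigenfunction with eigenvalue $\lambda$ changes sign on the scale $\lambda^{-1/2}$, so its positive mass should not have to travel much further than that to cancel its negative mass. To make this precise, let $(M,g)$ be a smooth, compact, connected $n$-dimensional Riemannian manifold without boundary, with geodesic distance $d$. For nonnegative measures $\mu,\nu$ of the same finite mass and $1\le p<\infty$, let
$$W_p(\mu,\nu)^p=\inf_\gamma\int_{M\times M}d(x,x')^p\,d\gamma(x,x'),$$
where $\gamma$ runs over the measures with marginals $\mu$ and $\nu$. We write $f_\pm=\max\{\pm f,0\}$ and identify a density with its measure. We say that $f\in L^2(M)$ has \emph{spectrum in} $[\lambda,\infty)$ if its expansion contains only eigenfunctions of $-\Delta$ with eigenvalue at least $\lambda$. Our subject is Theorem 5 of Steinerberger \cite{stein}, which we prove in the following form.

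\begin{theorem}
Let $1\le p<\infty$ and $\lambda>0$. If $-\Delta\phi=\lambda\phi$, then
\begin{equation}\label{eig}
W_p(\phi_+,\phi_-)\lesssim_{p,(M,g)}\frac{1}{\sqrt\lambda}\,\|\phi\|_{L^1}^{1/p}.
\end{equation}
If $f\neq0$ has spectrum in $[\lambda,\infty)$, then
\begin{equation}\label{high}
W_p(f_+,f_-)\lesssim_{p,(M,g)}\frac{1}{\sqrt\lambda}\sqrt{\log\left(e+\lambda\frac{\|f\|_{L^2}}{\|f\|_{L^1}}\right)}\,\|f\|_{L^1}^{1/p}.
\end{equation}
\end{theorem}

In \cite{stein}, the estimate \eqref{eig} is conjectured, and is proved with an additional factor $\sqrt{\log\lambda}$. The estimate \eqref{high} appears there without the summand $e$. That summand keeps the logarithm positive for small $\lambda$ and affects only the constant once $\lambda\ge2\vol(M)^{1/2}$. A little more work with the same construction gives the following.

\begin{theorem}
The estimate \eqref{high} holds without the logarithmic factor. Moreover, if $-\Delta\phi=\lambda\phi$ with $\lambda>0$, then $\phi_+$ can be transported to $\phi_-$ with no mass moving further than $C_{(M,g)}\lambda^{-1/2}$.
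\end{theorem}

\subsection{Earlier proofs.}
These statements are known; our contribution is their proof. Steinerberger moves mass along the heat kernel and bounds the cost with Aronson's Gaussian estimate \cite{aronson}. Carroll, Massaneda \& Ortega-Cerd\`a \cite{cmo} removed the logarithms for $p=1$ by means of a kernel of Bochner--Riesz type. Their transport plan is signed, which is not allowed for $p>1$. De Ponti \& Farinelli \cite{dpf} proved the lower bound matching \eqref{eig}.

The closest work is that of Mukherjee \cite{muk}, who proved \eqref{eig} and Theorem 2, together with finer results that we do not recover, such as linear growth of the constant in $p$. He annihilates $\phi$ with a Bessel function of $\sqrt{-\Delta}$, whose kernel is shown to be positive through the Hadamard parametrix \cite{gg}, and iterates these operators to treat sums of eigenfunctions. His second proof for eigenfunctions tests the nodal identity of Sogge \& Zelditch \cite{sz}, which involves the operator $1+\lambda^{-1}\Delta$, against Dirichlet eigenfunctions of small balls.

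\subsection{The idea.}
Suppose that nonnegative functions $k_y$, each concentrated at scale $r$, add up to 1 and are all orthogonal to $\phi$. Then every piece $k_y\phi$ has mean value 0 and can be levelled by moving its mass a distance of about $r$. Such functions are easy to write down. For \emph{any} smooth partition of unity $(u_y)$, the functions
$$k_y=u_y+\lambda^{-1}\Delta u_y$$
add up to 1 and are orthogonal to $\phi$. They are nonnegative as soon as $|\Delta u_y|\le\lambda u_y$, and translates of one explicit function have this property. Combined with the maximum principle, a differential inequality of the same form replaces Aronson's estimate in the proof of \eqref{high}.

We borrow two ingredients. Pairing the two signs independently around a common centre is the coupling used in \cite{muk}. Running the heat equation and moving what is left at full price, as we do for \eqref{high}, is the strategy of \cite{stein}.

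\subsection{Fourier series.}
Two other principal results of \cite{stein} concern the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$. They also have short proofs, which are independent of the rest of this paper.

\begin{theorem}
Let $1\le p<\infty$ and $0\le s<p$. For nonnegative measures $\mu,\nu$ on $\mathbb T$ of the same finite mass,
$$W_p(\mu,\nu)\lesssim_{p,s}\left(\sum_{k=1}^\infty\frac{|\widehat\mu(k)-\widehat\nu(k)|^2}{k^{2s}}\right)^{\frac1{2p}}.$$
\end{theorem}

The case $s=p-1$ contains \cite[Theorem 1]{stein}. Bounds of this type go back to Rio \cite{rio} on the line. Our argument is a shortened form of the multiscale matching of Weed \& Bach \cite{wb} and Zighem \cite{zighem}: since $s<p$, there is enough room to use the triangle inequality between scales.

\begin{theorem}
If $f:\mathbb T\to\mathbb R$ is continuous, has mean value 0 and does not vanish identically, then
$$\#\{x\in\mathbb T:f(x)=0\}\cdot\left(\sum_{k=1}^\infty\frac{|\widehat f(k)|^2}{k^2}\right)^{\frac12}\gtrsim\frac{\|f\|_{L^1}^2}{\|f\|_{L^2}}.$$
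\end{theorem}

This implies \cite[Theorem 4]{stein}, which has $\|f\|_{L^\infty}$ in the denominator. It belongs to a family of inequalities that Jiang \cite{jiang} obtained by applying a Gagliardo--Nirenberg estimate to a primitive of $f$ between consecutive sign changes. We replace that estimate by a change of variables.

\subsection{Organization.}
The partition of unity and the transport plan are set up in \S2, and \S3 completes the proof of Theorem 1. Theorems 2, 3 and 4 are proved in \S4, \S5 and \S6. In \S2--\S4, constants depend only on $p$ and $(M,g)$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(M)$.

\section{A partition of unity and a transport plan}

\subsection{The partition.}
Fix a smooth embedding $M\subset\mathbb R^D$, not necessarily isometric. By compactness, $d(x,x')$ is comparable to $|x-x'|$. Let $\theta(z)=c\,(1+|z|^2)^{-N}$, where $N=D+p$ and $c$ is chosen so that $\int_{\mathbb R^D}\theta=1$. For $0<r\le1$ and $y\in\mathbb R^D$, define
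$$u_y(x)=r^{-D}\,\theta\left(\frac{x-y}{r}\right),\qquad x\in M.$$
There is a constant $A$ such that, for all $x\in M$ and $0<r\le1$,
\begin{equation}\label{part}
\int_{\mathbb R^D}u_y(x)\,dy=1,\qquad\int_{\mathbb R^D}|x-y|^p\,u_y(x)\,dy\lesssim r^p,\qquad|\Delta u_y(x)|\le\frac{A}{r^2}\,u_y(x).
\end{equation}
The first two properties follow by substitution. The third follows from $|\partial^\alpha\theta|\lesssim_\alpha\theta$ and the chain rule
$$\Delta\left(U|_M\right)=\sum_{i,j}g(\nabla x_i,\nabla x_j)\,\partial_i\partial_jU+\sum_i(\Delta x_i)\,\partial_iU,$$
whose coefficients are bounded on $M$. Every $C^j(M)$ norm of $u_y$ is integrable in $y$, so integration in $y$ commutes with all the linear operators used below.

\subsection{The transport plan.}
\begin{lem}
Let $k_y(x)$ be jointly measurable, with $0\le k_y\le Ku_y$ and $\int_{\mathbb R^D}k_y\,dy=1$ on $M$. Then every $f\in L^2(M)$ with mean value 0 satisfies
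$$W_p(f_+,f_-)^p\lesssim Kr^p\|f\|_{L^1}+\int_{\mathbb R^D}|\langle k_y,f\rangle|\,dy.$$
\end{lem}

\begin{proof}
Let $a_\pm(y)=\langle k_y,f_\pm\rangle$ and $a=\max\{a_+,a_-\}$. Consider the measure on $M\times M$
\begin{equation}\label{plan}
\gamma=\int_{\{a>0\}}\frac{(k_yf_+)\otimes(k_yf_-)}{a(y)}\,dy.
\end{equation}
The marginals of the integrand are at most $k_yf_\pm$, so those of $\gamma$ are at most $f_\pm$. Since $d(x,x')^p\lesssim|x-y|^p+|x'-y|^p$, the cost of $\gamma$ is
$$\lesssim\int_{\mathbb R^D}\int_M|x-y|^p\,k_y(x)\,|f(x)|\,dx\,dy\lesssim Kr^p\|f\|_{L^1}.$$
The mass of $\gamma$ is $\int\min\{a_+,a_-\}\,dy$. What remains of $f_+$ and of $f_-$ therefore has the same mass, at most $\int|a_+-a_-|\,dy$. We couple these remainders arbitrarily, paying at most $\diam(M)^p$ per unit of mass.
\end{proof}

\section{Proof of Theorem 1}

\begin{proof}
Both $\phi$ and $f$ have mean value 0. In each part we choose a scale $r$ and show that $W_p^p$ is $\lesssim r^p$ times the $L^1$ norm. This is trivial when $r>1$ because $M$ is bounded, so we may assume $r\le1$.

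\emph{Eigenfunctions.} Take $r^2=A/\lambda$ and $k_y=u_y+\lambda^{-1}\Delta u_y$. By \eqref{part}, we have $0\le k_y\le2u_y$ and $\int k_y\,dy=1+\lambda^{-1}\Delta1=1$. By Green's identity,
$$\langle k_y,\phi\rangle=\langle u_y,\phi+\lambda^{-1}\Delta\phi\rangle=0.$$
The Lemma gives \eqref{eig}.

\emph{High-frequency functions.} Take
$$r^2=t=\frac p\lambda\log\left(e+\lambda\frac{\|f\|_{L^2}}{\|f\|_{L^1}}\right)\qquad\mbox{and}\qquad k_y=e^{t\Delta}u_y.$$
By \eqref{part}, the function $(s,x)\mapsto e^{As/t}u_y(x)$ is a supersolution of the heat equation, so the maximum principle gives $0\le k_y\le e^Au_y$. Also $\int k_y\,dy=e^{t\Delta}1=1$, and
$$\int_{\mathbb R^D}|\langle k_y,f\rangle|\,dy=\int_{\mathbb R^D}|\langle u_y,e^{t\Delta}f\rangle|\,dy\le\|e^{t\Delta}f\|_{L^1}\lesssim e^{-\lambda t}\|f\|_{L^2}.$$
Since $\|f\|_{L^1}\lesssim\|f\|_{L^2}$ and $1/\lambda\le t\le1$, the choice of $t$ gives
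$$e^{-\lambda t}\|f\|_{L^2}\le\lambda^{-p}\left(\frac{\|f\|_{L^1}}{\|f\|_{L^2}}\right)^{p-1}\|f\|_{L^1}\lesssim r^p\|f\|_{L^1}.$$
The Lemma gives \eqref{high}.
\end{proof}

\section{Proof of Theorem 2}

\subsection{Removing the logarithm.}
We modify $u_y+\lambda^{-1}\Delta u_y$ so that it is orthogonal to all high frequencies at once. Let $h=\lambda^{-1/2}\le1$ and $C_s=\cos(sh\sqrt{-\Delta})$. As in the method of Cheeger, Gromov \& Taylor \cite{cgt}, we use two standard facts. The first is finite propagation speed for the wave equation: $C_sv(x)$ depends only on the values of $v$ in a neighbourhood of the closed geodesic ball of radius $|s|h$ about $x$. The second is the Sobolev inequality, for smooth $w$, in the form
\begin{equation}\label{sob}
\|w\|_{L^\infty}\lesssim\|w\|_{L^2}^{3/4}\,\|(1-\Delta)^nw\|_{L^2}^{1/4}\le h^{-n/2}\,\|(1-h^2\Delta)^nw\|_{L^2}.
\end{equation}

\begin{proof}[Proof of the first statement]
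The case $h>1$ is trivial, so let $h\le r\le1$. Fix a smooth even function $\psi$ on $\mathbb R$ with $\psi(\xi)=\xi^{-2}$ for $|\xi|\ge1$. Both $\psi$ and all its derivatives are integrable, so $\psi(\xi)=\int_{\mathbb R}\kappa(s)\cos(s\xi)\,ds$ for a bounded function $\kappa$ that decays faster than any power. Set
$$k_y=u_y+h^2\psi(h\sqrt{-\Delta})\,\Delta u_y=u_y+h^2\int_{\mathbb R}\kappa(s)\,C_s\Delta u_y\,ds.$$
Then $\int k_y\,dy=1$. Moreover, $\langle k_y,f\rangle=0$ because $1-\xi^2\psi(\xi)$ vanishes for $|\xi|\ge1$. We claim that
\begin{equation}\label{wave}
|C_s\Delta u_y(x)|\lesssim(1+|s|)^{2N+n/2}\,r^{-2}\,u_y(x).
\end{equation}
Integrating this against $|\kappa|$ gives $|k_y-u_y|\le A'(h/r)^2u_y$ with a constant $A'\ge1$. We take $r=\sqrt{A'}\,h$, the case $r>1$ being trivial again. Then $0\le k_y\le2u_y$, and the Lemma gives $W_p(f_+,f_-)^p\lesssim h^p\|f\|_{L^1}$.

To prove \eqref{wave}, fix $x$ and $s$. Let $\beta\in C_c^\infty(\mathbb R^D)$ be a fixed function that equals 1 on a ball about the origin so large that $\beta((\cdot-x)/R)=1$ on the geodesic ball of radius $R$ about $x$, for all $x$ and $R$. Put
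$$R=(1+|s|)h\qquad\mbox{and}\qquad v=\beta\left(\frac{\cdot-x}{R}\right)\Delta u_y.$$
By finite propagation speed, $C_s\Delta u_y(x)=C_sv(x)$. The support of $v$ has volume $\lesssim R^n$. On it we have $u_y\lesssim(1+|s|)^{2N}u_y(x)$, because $R\le(1+|s|)r$ and $\theta(z')\lesssim(1+|z-z'|)^{2N}\theta(z)$. The chain rule gives $|\nabla^j\Delta u_y|\lesssim_j r^{-2}h^{-j}u_y$, and the derivatives of order $j$ of the cutoff are $\lesssim_j h^{-j}$. Hence
$$\|(1-h^2\Delta)^nv\|_{L^2}\lesssim R^{n/2}\,(1+|s|)^{2N}\,r^{-2}\,u_y(x).$$
Since $C_s$ commutes with $\Delta$ and is a contraction on $L^2$, applying \eqref{sob} to $w=C_sv$ proves \eqref{wave}.
\end{proof}

\subsection{Bounded displacement.}
Here we use a partition of unity with compact supports. Only the lower bound on $\Delta u_y$ is needed.

\begin{proof}[Proof of the second statement]
Let $r$ be less than half the injectivity radius. For $y\in M$, put
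$$w_y=1-\frac{d(\cdot,y)^2}{r^2},\qquad Z=\int_M(w_y)_+^3\,dy,\qquad u_y=\frac{(w_y)_+^3}{Z}\in C^2(M).$$
Where $w_y>0$, we have $r^2|\nabla w_y|^2=4(1-w_y)$ and $r^2|\Delta w_y|\lesssim1$. Consequently $Z$ is comparable to $r^n$, and $r|\nabla Z|+r^2|\Delta Z|\lesssim Z$. On the same set, the product rule and the inequality between arithmetic and geometric means give
$$r^2Z\,\Delta u_y=6r^2w_y|\nabla w_y|^2+\mathcal O(w_y^2)\ge24w_y-Cw_y^2\ge-\frac{C^2}{96}\,w_y^3.$$
Thus $\Delta u_y\ge-A''r^{-2}u_y$ on $M$, where $A''=C^2/96$.

Take $r^2=A''/\lambda$. If this $r$ is not admissible, then $\diam(M)\lesssim\lambda^{-1/2}$ and any transport plan will do. Otherwise, the functions $k_y=u_y+\lambda^{-1}\Delta u_y$ are nonnegative, satisfy $\int_Mk_y\,dy=1$, are orthogonal to $\phi$ and vanish outside the ball of radius $r$ about $y$. The measure \eqref{plan}, with $f=\phi$ and $y$ ranging over $M$, has marginals exactly $\phi_\pm$ and moves no mass further than $2r$.
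\end{proof}

\section{Proof of Theorem 3}

\begin{proof}
Let $S^2$ be the sum in the statement, which we may assume to be finite. For a function $f$ with mean value 0, write $V(f)=W_p(f_+,f_-)$. On $\mathbb T$, the operator $e^{t\Delta}$ displaces every point by a centred Gaussian of variance $2t$. To transport a measure $\alpha$ to a measure $\beta$ of the same mass, we may apply $e^{t\Delta}$ to both and leave the mass they then have in common where it is. By the triangle inequality,
\begin{equation}\label{step}
W_p(\alpha,\beta)\le V\left(e^{t\Delta}(\alpha-\beta)\right)+C_p\sqrt t\,\alpha(\mathbb T)^{1/p}.
\end{equation}
For $j\ge0$, let $f_j=e^{4^{-j}\Delta}(\mu-\nu)$. Parseval's identity and $k^{2s}e^{-2tk^2}\lesssim_st^{-s}$ give $\|f_j\|_{L^1}\lesssim\|f_j\|_{L^2}\lesssim_s2^{js}S$. In particular, $V(f_0)\lesssim_{p,s}S^{1/p}$. Applying \eqref{step} to the two parts of $f_{j+1}$, with $t=3\cdot4^{-j-1}$, yields
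$$V(f_{j+1})\le V(f_j)+C_{p,s}\,2^{-j(1-s/p)}\,S^{1/p}.$$
Since $s<p$, it follows that $\sup_jV(f_j)\lesssim_{p,s}S^{1/p}$. Finally, apply \eqref{step} to $\mu$ and $\nu$ with $t=4^{-j}$ and let $j\to\infty$.
\end{proof}

\section{Proof of Theorem 4}

\begin{proof}
We may assume that the number $m\ge1$ of roots is finite. The roots cut $\mathbb T$ into $m$ arcs $J$. Let $F$ be the primitive of $f$ with mean value 0. It is monotone on each $J$, and $F(J)$ is an interval of length $\|f\|_{L^1(J)}$. Therefore
$$\int_J|Ff|\,dx=\int_{F(J)}|z|\,dz\ge\frac14\,\|f\|_{L^1(J)}^2.$$
Two applications of the Cauchy--Schwarz inequality give
$$\|f\|_{L^1}^2\le m\sum_J\|f\|_{L^1(J)}^2\le4m\int_{\mathbb T}|Ff|\,dx\le4m\,\|F\|_{L^2}\|f\|_{L^2}.$$
By Parseval's identity, $\|F\|_{L^2}^2$ is a constant multiple of $\sum_{k\ge1}|\widehat f(k)|^2/k^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aronson} D. G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.

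\bibitem{cmo} T. Carroll, X. Massaneda and J. Ortega-Cerd\`a, An enhanced uncertainty principle for the Vaserstein distance, Bull. London Math. Soc. 52 (2020), 1158--1173.

\bibitem{cgt} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.

\bibitem{dpf} N. De Ponti and S. Farinelli, Indeterminacy estimates, eigenfunctions and lower bounds on Wasserstein distances, arXiv:2104.12097.

\bibitem{gg} B. Gariboldi and G. Gigante, Almost positive kernels on compact Riemannian manifolds, arXiv:2202.11020.

\bibitem{jiang} F. Jiang, On a family of one-dimensional oscillation inequalities, arXiv:2608.04639.

\bibitem{muk} M. Mukherjee, Mass non-concentration at the nodal set and sharp Wasserstein bounds for eigenfunctions, arXiv:2103.11633, version of November 25, 2026.

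\bibitem{rio} E. Rio, Upper bounds for minimal distances in the central limit theorem, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009), 802--817.

\bibitem{sz} C. D. Sogge and S. Zelditch, Lower bounds on the Hausdorff measure of nodal sets, Math. Res. Lett. 18 (2011), 25--37.

\bibitem{stein} S. Steinerberger, Wasserstein distance, Fourier series and applications, Monatsh. Math. 194 (2021), 305--338; arXiv:1803.08011.

\bibitem{wb} J. Weed and F. Bach, Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance, Bernoulli 25 (2019), 2620--2648.

\bibitem{zighem} A. Zighem, Sharp comparisons of Wasserstein distances with their sliced variants, arXiv:2612.02888.

\end{thebibliography}

\end{document}
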